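# Defect formation in the slow-sweep limit at fixed temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** A symmetry-breaking transition swept at rate $\mu$ is analyzed in one space dimension, with the temperature held fixed as $\mu\to0$. In this limit the linearized equation, which gives the known $\mu^{1/4}$ law and its prefactor, no longer decides the number of defects. For the nonlinear overdamped stochastic partial differential equation we prove matching upper and lower bounds: the density of kinks left by the sweep is $\mu^{1/2+o(1)}$, whatever the initial data. The exponent $1/4$ thus describes an intermediate range of rates at every positive temperature.

---

A system driven through a symmetry-breaking transition at a finite rate chooses its new state independently in distant regions, and defects remain between them [1]. For a real order parameter in one dimension, with critical parameter $g=\mu t$, the predicted kink density is proportional to $\mu^{1/3}$ at low damping and to $\mu^{1/4}$ at high damping [2]. Moro and Lythe [3], extending [4], found the prefactors by counting the zeros of the Gaussian solution of the linearized equation. At fixed damping $\gamma$, slow sweeps are overdamped in their classification, and their density is
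$$\rho\simeq\frac{(\mu\gamma)^{1/4}}{2\pi D^{1/2}}\,\mathcal L^{-1/4},\tag{1}$$
where $D$ is the gradient coefficient and $\mathcal L$ is a logarithm of the inverse noise strength. The derivation requires noise that is weak compared with $\mu$. Later analyses [5], and rigorous results on the onset of patterns [6], also concern weak fluctuations. At any fixed temperature this requirement fails once the sweep is slow enough. In this Letter we determine the exponent that then replaces $1/4$.

There are physical reasons to expect $1/2$. Thermal kinks nucleate in pairs, diffuse and annihilate [7], and coarsening can override the Kibble–Zurek estimate [8]. The slowly cooled Glauber–Ising chain, in which wall diffusion is built into the rules, is exactly solvable and gives a square-root law up to logarithms when the temperature is lowered linearly [9]. For the field equation, Brownian motion has been proved for one kink [10,11] and for finitely many [12], over times polynomial in the inverse temperature. The sweep involves exponentially longer times, arbitrarily many kinks, and nucleation. We know of no earlier proof of the exponent for it.

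Our method does not require a description of the whole field. We follow a family of intervals on which the field is known to be in one phase. The ends of these intervals are martingales up to a bounded error. A convex function of the lengths gives the upper bound, and the total length gives the lower bound.

We consider the overdamped limit of the equation of [3],
$$\gamma\,\partial_tY=D\,\partial_x^2Y+\mu t\,Y-Y^3+(2\gamma k_B\Theta)^{1/2}\,\xi(x,t),\tag{2}$$
on the line or a ring, where $\xi$ is space-time white noise. The initial data, given at any $t_0\le0$, are arbitrary. Since $Y$ is rough, we count as a kink each passage between the levels $-\frac12\sqrt g$ and $\frac12\sqrt g$, in either direction. Let $\rho(g)$ be the mean number per unit length in a stretch of length $L\ge\mu^{-2}$. Put $\Lambda=\ln(1/\mu)$ and define $g_*$ by
$$\tfrac{2\sqrt2}{3}D^{1/2}g_*^{3/2}=\tfrac12k_B\Theta\,\Lambda .\tag{3}$$
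The left side is the energy of a kink, so at $g_*$ its Boltzmann factor is $\mu^{1/2}$.

**Theorem.** *Fix $\gamma,D,\Theta>0$ and $s\ge2$. As $\mu\to0$, uniformly in the initial data,*
$$\rho(sg_*)=\mu^{1/2+o(1)}.\tag{4}$$
*The lower bound holds for every fixed $s>1$.*

We measure length in units of $(D/g_*)^{1/2}$ and time in units of $\gamma/g_*$, and put $Y=\sqrt g\,u$ and $a=g/g_*$. Then
$$\partial_tu=\partial_x^2u+af(u)-\frac{\dot a}{2a}u+\sigma\xi,\qquad f(u)=u-u^3,\qquad \sigma^2=\frac{8\sqrt2}{3a\Lambda}.\tag{5}$$
Here $\dot a=1/T$, with $T=g_*^2/\gamma\mu\asymp\mu^{-1}\Lambda^{4/3}$. Only $1\le a\le s$ will be used. The kink is $U(x)=-\tanh(x\sqrt{a/2})$, with energy $E=\frac{2\sqrt2}3\sqrt a$.

A forcing $\phi(x,t)$ added to (5) has *action* $S=\frac14\iint\phi^2$ and Gaussian cost $e^{-2S/\sigma^2}$. The cost of $S=2E$ is $\mu^{a^{3/2}}$. We fix integer scales
$$W\asymp\Lambda^{1.01},\qquad B\asymp\Lambda^{1.02},\qquad H\asymp\Lambda^{1.03},\qquad\theta\asymp\Lambda^3,$$
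with $\theta$ a multiple of $W$, and put $\eta=\Lambda^{-2/5}$. Constants $c,C$ do not depend on $\mu$, and $\langle\cdot\rangle$ denotes the mean.

Two standard facts are used throughout. Solutions with the same noise obey the comparison principle. Also, after unit time the cubic term bounds $u$ locally in terms of the nearby noise alone.

*Relaxation of fluctuations.* For a space-time box $Q$ with sides at most $\Lambda^4$, let $z$ solve $\partial_tz=\partial_x^2z-z+\sigma\xi1_Q$ from zero. Call $Q$ *quiet* if $|z|\le\eta$. The variance of $z$ is $O(1/\Lambda)$, so $Q$ is quiet with probability $1-o(1)$.

Fix $\beta<1$. Call $Q$ *sound* if the noise in it is the sum of a quiet noise and a forcing $\phi$ of action at most $2\beta E$. By Borell's inequality [13], enlarging a set of Gaussian measure at least $\frac12$ by the Cameron–Martin ball of radius $r$ gives measure at least $1-e^{-r^2/2}$. Hence
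$$P(Q\text{ is not sound})\le\mu^{\beta a^{3/2}-o(1)}.\tag{6}$$

**Lemma 1.** *For small $\omega>0$ there are constants $K,C$ with the following property. Let $Q$ be sound and last at most $2W$. Let $u$ solve (5) from time $t_0$ on an interval $I$ inside $Q$, possibly with an extra source of size at most $\mu$. Let $I'$ be $I$ with $B/100$ removed at each end. Then on $I'$, outside at most $C$ exceptional unit time intervals:*

*(a) $|u|\le1+\omega/2$. At all times after $t_0+1$, $|u|<K$.*

*(b) If $u(t_0)\ge1-\omega$ on $I$, then $u\ge1-\omega/2$. At all times, $u\ge\frac12$ somewhere in every subinterval of length $B$, and $u>-\frac12$ everywhere if $\beta=\frac45$. This remains true if $u$ is raised, or truncated at $K$, during the evolution.*

*(c) If $|u(t_0)-U(\cdot-y)|\le\omega$ on $I$, then $|u-U(\cdot-y(t))|\le\omega/2$ for some $y(t)=y+o(W)$.*

*Proof.* The part of $z$ due to $\phi$ is bounded by $C(\int e^{-(t-t')}\|\phi(t')\|_2^2dt')^{1/2}$. It is therefore bounded, and is smaller than any given constant outside $O(1)$ unit intervals. Part (a) follows by applying the comparison principle to $u-z$.

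For (b) let $\Phi=1$, and for (c) let $\Phi=U(\cdot-y)$. Let $\tilde u$ solve the same equation on the line, with the noise restricted to $Q$. It starts from $1-\omega$ in case (b), and from an extension of $u(t_0)$ within $\omega$ of $\Phi$ in case (c). The derivative of the drift is at most $s$. The barrier $e^{(s+1)t}\cosh x$ thus bounds $\tilde u-u$ in case (b), and $|\tilde u-u|$ in case (c), by $e^{-W}$ on $I'$. It suffices to treat $\tilde u$.

Freeze $a$ at its initial value and write $\tilde u=v+r$, where $v(t_0)=\Phi$ and
$$\partial_tv=\partial_x^2v+af(v)+3a(1-v^2)r+\phi,$$
$$\partial_tr=\partial_x^2r-2ar-3avr^2-ar^3+(\text{quiet noise})+O(\mu^{1/2}).$$
The last term collects the source and the variation of $a$. While $v$ is bounded, the maximum principle gives $|r|\le C\omega e^{-(t-t_0)}+C\eta$.

Let $\mathcal E=\int\frac12v_x^2+\frac a4(1-v^2)^2$ and $\mathcal G=\partial_x^2v+af(v)$. For small $\lambda>0$,
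$$\dot{\mathcal E}\le-\lambda\|\mathcal G\|_2^2+\frac{\|\phi\|_2^2}{4(1-2\lambda)}+\frac C\lambda\|r\|_\infty^2\,\mathcal E.\tag{7}$$

Put $e=\mathcal E-\mathcal E(\Phi)$. We use the following fact.

(∗) *If $0<e_1<e_2<2E$, then $\|\mathcal G\|_2$ is bounded away from zero on profiles with the same limits as $\Phi$ and $e_1\le e\le e_2$.*

Indeed, along a sequence with $\|\mathcal G\|_2\to0$ and bounded energy, every local limit is $\pm1$ or a kink. Away from these kinks the energy tends to zero, by convexity of the wells. The energy therefore tends to a multiple of $E$, whose parity is fixed by the limits at $\pm\infty$.

Choose $e_2$ slightly above $2\beta E$. Then choose $\lambda$, $\omega$ and $e_1$ small, in that order. For $e_1<e\le e_2$, the first term of (7) absorbs the $O(\eta^2)$ part of the last term with a constant to spare. The remaining positive terms have time integral at most $2\beta E/(1-2\lambda)+C\omega^2/\lambda$. Thus $e$ never reaches $e_2$, which keeps $v$ bounded, and $e$ exceeds $e_1$ for a bounded total time. Each rise from $e_1$ to $2e_1$ uses at least $e_1$ of this integral. So $e\le2e_1$ outside $O(1)$ unit intervals, and then $v$ is within $\omega/4$ of a translate of $\Phi$.

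Let $F(v)=v-v^3/3$. In case (b), $\mathcal E\ge\sqrt{2a}\,[F(1)-F(\min v)]$. Reaching $-1$ therefore costs $2E$, and reaching $-\frac12$ costs $\frac{27}{32}\cdot2E$. Together with the bound on $\int(1-v^2)^2$, this gives the assertions that hold at all times.

In case (c), $\int[F(v)-F(\Phi)]dx$ equals $\frac43(y(t)-y)+O(1)$ at nonexceptional times. Its time derivative is at most $C\|\partial_tv\|_2$, and (7) gives $\int\|\partial_tv\|_2^2dt\le C(1+\eta^2W)$. Hence $|y(t)-y|\le C(\sqrt W+\eta W)$. ∎

The next lemma says that a pure phase screens whatever lies beyond it.

**Lemma 2.** *Let $u$ and $w$ be bounded by $K$ and solve (5), with the same noise, in a strip $|x-X(t)|\le l$ with $|\dot X|\le1$. Let the source of $u$ exceed that of $w$ by at least $h\ge e^{-\min(l,l')/10}$. Call a point stable if $u\ge0.9$ or $w\le-0.9$ there. Suppose that, apart from $O(1)$ unit time intervals in each period of length $l'$:*

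- *all points are stable during the first period;*
- *all points with $|x-X|\ge l/2$ are stable afterwards.*

*Then, as $l,l'\to\infty$, $w\le u+o(1)$ for $|x-X|\le3l/4$ after the first period.*

*Proof.* The difference $d=w-u$ satisfies $\partial_td\le\partial_x^2d+qd-h$. Here $q\le s$ everywhere, and $q\le-1$ at stable points where $d>0$. Measure time from the start, and compare $d$ with
$$\bar d=2K\,m(t)\left[\frac{\cosh((x-X)/4)}{\cosh(l/4)}+e^{-t/4}\right].$$
We take $m(0)=1$ and $\dot m=(s+1)m$ at exceptional times. At other times $\dot m=-m/2$ until $m$ returns to 1, where it stays. Thus $m$ is bounded.

The function $\bar d$ dominates $d$ initially and on the sides of the strip. The quantity $\partial_t\bar d-\partial_x^2\bar d-q\bar d$ is positive at exceptional times and wherever $q\le-1$. At any other possible contact point it is at least $-C\bar d$, and there $\bar d\le C(e^{-l/8}+e^{-l'/4})\ll h$. Hence $d\le\bar d$. ∎

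*Creation of domains.* Let $G_\pm$ be the event that $\pm u\ge1-\omega$ on $[x-5H,x+5H]$.

**Lemma 3.** *There is $p=\mu^{o(1)}$ such that, for every $x$ and all data at time $t$:*

*(a) $G_+\cup G_-$ has probability at least $p$ at time $t+\theta$.*

*(b) $G_+$ has probability at least $p\,\mu^{a^{3/2}}$ at time $t+\theta$.*

*(c) If $u(t)\ge-1$ everywhere and $u(t)\ge1-\omega$ on $[x-B,x+B]$, then $G_+$ has probability at least $p$ at a fixed time $t+\theta'\le t+\theta$.*

*Proof.* By the Cameron–Martin formula, the noise equals a given forcing of bounded action $S$ plus a quiet noise with probability at least $\exp(-2S/\sigma^2-C\sqrt\Lambda)$. Fix $\delta>0$ and a large constant $d$. We build the domain in three steps.

First we make a stretch of length $2d$ close to one phase. After a quiet unit of time the data are locally bounded. For bounded times the solution then follows the noiseless equation with $a$ frozen.

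For (a), we use the fact that every bounded noiseless solution on the line approaches a steady state, locally uniformly, along some sequence of times [14]. If that state is $\pm1$ or a kink, the stretch is already there. Otherwise it is zero or periodic, and its linearization has a positive principal Dirichlet eigenvalue on a long interval. Adding a small multiple of the eigenfunction gives a subsolution. This increases to $+1$, the only bounded steady state above it. A forcing of action at most $\delta$ supplies such a bump. Compactness of the smoothed data and continuous dependence make the time and distance needed uniform.

For (b), comparison allows us to start near $-1$. The profile $U(|x|-2d)$ has energy below $2E$, so by (∗) the gradient flow takes it arbitrarily close to $-1$. Running this path backwards has action equal to the energy gained, as in [15]. Joining its start to $-1$ gives total action at most $2E+\delta$.

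In both cases, after enlarging $d$ and waiting a bounded time, we may also assume $|u|\le1+\omega$ nearby. By symmetry, take the stretch to be positive and centered at the origin.

Second, we widen it to half-length $40b$, where $b\asymp\Lambda^{1/10}$. Following Fife and McLeod [16], consider
$$\underline v=U(x-y)+U(-x-y)-1-q,$$
with $y$ and $q$ depending on time. Let $V=|U'(x-y)|+|U'(-x-y)|$. Direct substitution gives
$$\partial_t\underline v-\partial_x^2\underline v-af(\underline v)\le(\dot y+Cq)V-\dot q-cq+Ce^{-cy}.$$
With forcing $y^{-2}V$ and quiet noise, $\underline v$ is therefore a subsolution for $u-z$ if
$$\dot y=y^{-2}-Cq,\qquad\dot q=-cq+Ce^{-cy}+C\eta .$$
Start from $y=d/2$ and $q=2\omega$. After an initial retreat of $O(1)$ we have $\dot y\ge y^{-2}/2$, because $\eta\ll b^{-2}$. The step takes time $O(b^3)$ and action $C\int y^{-4}dt\le C/d$. Without the forcing, the same subsolution shows that a long domain retreats by only $O(1+\eta t)$ in a quiet time $t\le b$.

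Third, we let the ends diffuse outwards. We use the following theorem [10], in the form of [11, Theorem 1.1]. Take the frozen equation, with noise of amplitude $\sigma\to0$ multiplied by a smooth cutoff on the scale $\sigma^{-1/5}$, and start from a kink. With probability tending to one, the solution stays uniformly $o(1)$-close to a translated kink. On the time scale $\sigma^{-12/5}$, the displacement divided by $\sigma^{-1/5}$ converges to a diffusion. This diffusion is a nondegenerate Brownian motion where the cutoff equals 1. (The modification of $f$ outside $[-2,2]$ needed in [11] is immaterial.)

Choose $b$ to be a multiple of $\sigma^{-1/5}$, so that the cutoff equals 1 up to distance $10b$ and vanishes beyond $20b$. Suppose $u\ge1-\omega$ on $[-y,y]$, with $y\ge30b$. Start such a solution $w$ at $y-b$ and a mirror one at $-y+b$, both driven by the noise of $u$. They are independent. With probability at least $c$, each of them

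- moves less than $b/4$ in the first $b$ units of time,
- stays within $4b$ of its starting point, and
- ends at least $3b$ farther out,

and the surrounding box is quiet.

Give $u$ the source $h=\Lambda^{-100}$ in this box, which changes probabilities by $o(1)$. This source dominates the effect of freezing $a$ and $\sigma$, once a stochastic convolution of size $O(\mu^{1/2})$ is subtracted. Apply Lemma 2 at each end with $l=10b$ and $l'=b$. All points are stable during the first period, by the slow retreat noted above. Afterwards the outer side of each strip is stable because $w\le-0.9$ there.

The inner sides remain stable by a continuity argument. As long as they are stable, Lemma 2 keeps $u\ge1-o(1)$ at distance $5b$ inside each starting point. Between these two points, a constant subsolution for $u-z$ keeps $u\ge0.9$ with room to spare, and restores $u\ge1-\omega$. Thus $y$ increases by $b$ with probability at least $c$.

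Repeating this $O(H/b)$ times has probability at least $\exp(-C\Lambda^{0.93})=\mu^{o(1)}$ and takes time $O(\Lambda^{2.2})$. This proves (c). For (a) and (b), start the construction so that it ends at $t+\theta$. Finally, let $\delta\to0$ and $d\to\infty$ slowly. ∎

*Fronts.* The position of a kink must now be controlled over times of order $1/\mu$, where even a very small bias would matter. Symmetry and monotonicity remove the bias exactly.

A *right front* is a Markov chain $(X,w)$, where $X$ is an integer and $|w|\le K$. The profile $w$ equals $K$ for $x<X-B$ and $-K$ for $x>X+B$. One step consists of three operations:

1. Evolve $w$ by (5) on the line for unit time.
2. Replace $X$ by $X+\operatorname{sgn}w(X)$.
3. Truncate $w$ to $[-K,K]$ and reset it to $\pm K$ outside the new window.

The *standard state* at $X$ has $w=U(\cdot-X)$ in the window. Left fronts, and fronts for the negative phase, are obtained by reflection.

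Under a common noise, a step preserves the order defined by $w\le w'$ and $X'-X\in\{0,2,4,\dots\}$. Every state at $X$ lies between the standard states at $X\pm(2B+2)$. From a standard state the displacement has mean zero, by the symmetry $w(x)\to-w(-x)$.

Let $M$ be the conditional mean of $X$ at the end of the sweep, given the present state. It follows that
$$M\text{ is a martingale},\qquad|M-X|\le3B.\tag{8}$$
This holds whatever happens inside the window, including nucleation.

To couple a front to $u$, we drive it with the noise of $u$ within distance $10B$ of $X$, and with its own independent noise elsewhere. Fronts far apart then have independent driving noises. Within the same distance we add the source $-\mu^{20}$, with the opposite sign for the negative phase. By Girsanov's theorem, this gives $M$ a drift below $\mu^{18}$ per $W$ steps. Its accumulated effect is below $\mu^{10}$ per unit length in all the estimates that follow, and we omit it.

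*Tracked intervals.* Divide time into *epochs* of length $W$. There is a *fault* at $jB$, $j\in\mathbb Z$, in a given epoch if the box of width $40B$ centered there, covering that epoch and the previous one, is not sound. The two ends of the stretch under study count as faults in every epoch.

We describe positive intervals; negative ones are treated in the same way. An interval is *held* in an epoch if, on each subinterval of length $10B$, $u\ge1-\omega$ outside $O(1)$ unit time intervals.

A *tracked interval* $[X^-,X^+]$ carries a left and a right front. Its *net length* is
$$\ell=M^+-M^--3H.$$
At the end of each epoch we apply four rules, in order.

1. An interval within $H$ of a fault is *struck*. It is replaced by the components of the set of its points at distance at least $H$ from its ends and from all faults.
2. Intervals with $\ell\le0$ are deleted.
3. Intervals of the same sign that overlap by more than $H$ are merged, and their inner fronts are discarded.
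4. *Seeds* may be added, away from existing intervals. A seed requires $G_\pm$ at the start of the epoch, followed by a quiet epoch in a box of width $12H$ about $x$. The seed is $[x-3H,x+3H]$, with the corresponding sign.

Each new front is started from the standard state at the beginning of the epoch just ended.

**Lemma 4.** *Every tracked interval, with $B/10$ removed at each end, is held in the epoch just ended.*

*Proof.* We prove two further statements at the same time, written for right fronts.

(i) Outside $O(1)$ unit intervals of the epoch, $w$ is within $\omega/2$ of $U(\cdot-y)$ for $|x-X|\le B/2$, with $|y-X|\le W$. At those times $w\ge1-\omega/2$ on $[X-2B,X-B/4]$ and $w\le-1+\omega/2$ on $[X+B/4,X+2B]$.

(ii) The hypotheses of Lemma 2, with $l=B/2$ and $l'=W$, have held since the front was started.

Consider an interval that is not struck. Choose a nonexceptional integer time in the first half of the previous epoch. By (i) and Lemma 1(a), $w$ is then within $\omega$ of a kink for $|x-X|\le0.9B$. No reset acts on this region during the two epochs, so Lemma 1(c) gives the first part of (i). The position $X$ stays within $W$ of $y$, because outside $O(1)$ steps it moves towards $y$ whenever it is not already close.

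At the chosen time we also have $w\ge1-\omega$ for all $x\le X-B/8$, using the reset. Resets on that side only raise $w$. Lemma 1(b) and its mirror image give the rest of (i).

Next apply Lemma 1(b) to $u$, starting from nonexceptional times of the previous epoch. It shows that the interval is held up to $B/8$ from its ends. With (i), this gives (ii). Lemma 2 now yields $u\ge w-o(1)\ge1-\omega$ on $[X-3B/8,X-B/10+W]$ at nonexceptional times, which restores the margin $B/10$. The bounds on the number of exceptional times come afresh from Lemma 1, so they do not accumulate.

For a seed or a piece of a struck interval, Lemma 1(b) shows that its whole $B$-neighborhood is held. Its new fronts therefore have the first period required by Lemma 2, and (i) follows from Lemma 1 as above. Merging joins two held sets with a long overlap, so it preserves the statement. ∎

The *core* of an interval is what remains after removing $H$ at each end. By Lemma 4 and rule 3, the cores are disjoint. If there are $n$ intervals, (8) gives
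$$L-\sum_i\ell_i\ \ge\ |\text{complement of the cores}|+n .\tag{9}$$

Between applications of the rules, each $\ell_i$ is a martingale with increments at most $13B$ per epoch. The rules act on net lengths as follows.

- Deletion removes a nonpositive net length.
- Merging gives $\ell\ge\ell_1+\ell_2+H$.
- A seed has $\ell\ge2H$.
- Each fault strikes $O(1)$ intervals, creates $O(1)$ new ones, and removes at most $CH$ of net length.

*The upper bound.* Take $\beta=\frac45$, $s\ge2$ and a small $\delta>0$. We track both signs during the last $\mu^{-1+\delta}$ units of time, starting with no intervals. Then $a=s-o(1)$, and by (6) a fault has probability at most $\mu^2$. The mean total number of faults, including those at the ends of the stretch, is at most $\mu^{0.9}L$.

We first show that fronts move. Couple a right front, standard at $0$, to an auxiliary solution that starts at $+1$ for $x<3B$ and at $-1$ for $x>3B$. Regard this front as the right end of a tracked interval of length $10\theta$. By Lemma 3(c) with the sign reversed, the negative phase covers $[5B-5H,5B+5H]$ at time $\theta'$ with probability at least $p$. The probability of any nearby fault is $o(p)$. Without faults, the auxiliary solution exceeds $-\frac12$ on the core at all times, so $X\le-3H$. By the ordering of states,
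$$P(\text{a front retreats by at least }2H\text{ in time }\theta')\ge p/2\tag{10}$$
from every state.

Divide time into blocks of length $\theta+W$, and mark sites at spacing $20\theta$. A site is *free* if, at the start of the block, it is at least $10\theta$ from all intervals and from the ends of the stretch. Let $n_0$ be the number of free sites. At each of them we add a seed at the end of the block if the condition of rule 4 is met. By Lemma 3(a), this has probability at least $p/2$.

For $0<\kappa\le1/\theta$, let $\psi(y)=y-1+e^{-y}$ and define
$$Z=\kappa L-\sum_i\big[\psi(\kappa\ell_i)-\kappa^2H^2\big]=\kappa\Big(L-\sum_i\ell_i\Big)+\sum_i\big(1-e^{-\kappa\ell_i}+\kappa^2H^2\big).\tag{11}$$
The function $\psi$ is convex, and is increasing and superadditive on $[0,\infty)$. Martingale steps therefore do not increase $Z$ on average. Every deletion, merger or seed lowers $Z$ by at least $\kappa^2H^2/2$. A fault raises it by at most $C$.

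Consider an interval present at the start of a block. Apply (10) to its two independent fronts, continued with their own noise if they are discarded. With probability at least $p^2/4$, either a rule acts on the interval or its net length changes by at least $H$.

Stop the interval at the first such event. In the second case, $\psi''=e^{-y}$ gives a mean decrease of $Z$ of at least $c\kappa^2e^{-\kappa\ell_i}$ times the probability of the event. In the first case the rule itself gives such a decrease; for a strike, it is included in the charge $C$ per fault. Over one block, conditionally on its start,
$$\langle\Delta Z\rangle\le-cp^2\kappa^2\,\Gamma+C\langle\text{number of faults}\rangle,\qquad\Gamma=n_0+\sum_ie^{-\kappa\ell_i}.\tag{12}$$

We use this decrease to raise $\kappa$. The following bounds are immediate from the definitions:
$$L-\sum_i\ell_i\le C\theta(n_0+n+1),\qquad n\le C(\Gamma+Z),\qquad\sum_i\ell_ie^{-\kappa\ell_i}\le\frac{\Lambda^2}\kappa\Gamma+e^{-\Lambda^2}L .$$
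The term $e^{-\Lambda^2}L$ is negligible, even when summed over all blocks. Dropping it, we get
$$\partial_\kappa Z\le\frac{C\Lambda^2}\kappa\,\Gamma+C\theta(Z+1).\tag{13}$$

At the start of each block, increase $\kappa$ by $\Delta\kappa=c'p^2\kappa^3/\Lambda^2$, with $c'$ small. This changes the relevant terms of $\Gamma$, those with $\kappa\ell_i\le\Lambda^2$, by at most a bounded factor. The first term of (13) is then absorbed by (12), leaving
$$\langle Z_{j+1}\rangle\le\langle Z_j\rangle+C\theta\,\Delta\kappa\,(\langle Z_j\rangle+1)+C\langle\text{number of faults}\rangle .$$

Raising $\kappa$ from $\kappa_0=\mu^{1/2-\delta}$ to order $1/\theta$ takes $O(\Lambda^2/p^2\kappa_0^2)=\mu^{-1+2\delta-o(1)}$ blocks. These fit in the time allowed, and we arrange for the last one to end at $a=s$. Initially $Z=\kappa_0L$, and $\sum\theta\,\Delta\kappa\le1$. Thus at the end
$$\langle Z\rangle\le C\mu^{1/2-\delta}L .$$

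By (9) and (11), the mean number of unit cells not contained in a core is at most $C\theta\mu^{1/2-\delta}L$. By Lemma 1(b), no kink lies inside a core. The number of kinks meeting a unit cell is at most $2+C\|u\|_{C^{1/4}}^4$, with the norm taken on that cell. All moments of this norm are bounded uniformly, by the local bound on $u$ and parabolic smoothing. Hölder's inequality with a large exponent now gives
$$\rho(sg_*)\le\mu^{1/2-2\delta}\tag{14}$$
for small $\mu$.

*The lower bound.* Let $s>1$, and take $\delta>0$ small with $1+2\delta<s$. Choose $\beta<1$ with $\beta(1+\delta)^{3/2}>1+\delta$. For $a\ge1+\delta$, a fault then has probability at most $\nu=\mu^{1+\delta}$. The number $k_f$ of remaining epochs is at most $CT$, so $\nu k_fH\to0$.

Put $R=\mu^{-1/2}\Lambda^3$. Let $u_-$ solve (5) on $[-4R,4R]$ from the time when $a=1$, with initial and boundary values $-1/\mu$. It depends only on the noise in this interval, and $u\ge u_-$ except with probability $\mu^{10}$.

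We track positive intervals of $u_-$, starting with none at $a=1+\delta$. Seeds are placed at the free sites in $[-R,R]$, as before, but only while $a\le1+2\delta$. By Lemma 3(b), each attempt succeeds with probability at least $\mu^{(1+2\delta)^{3/2}+o(1)}$.

The intervals stay away from the boundary. The largest $M^+$ changes by the martingale increment of the rightmost front. Rules 1–3 can only lower it, since a strike moves an end inwards by much more than $6B$. A seed can raise it only to $R+O(H)$. Azuma's inequality, summed over starting and ending epochs, bounds the probability of reaching $3R$ by
$$k_f^2\exp(-cR^2/k_fB^2)\ll\mu^{20}.$$
The same holds on the left, so faults at the boundary are negligible.

After $k$ epochs, let $N_k=\langle\sum_i\ell_i\rangle$. Let $S_k$ be the mean number of seeds so far, and $f_k$ the mean number of faults that have struck an interval. For a suitable constant $C_1$, the properties listed after (9) show that
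$$A_k=N_k+C_1Hf_k\ \text{ is nondecreasing},\qquad A_k\ge2HS_k .\tag{15}$$
Every interval originates in a seed or a fault, so $\langle n\rangle\le S_k+Cf_k$. The mean total length of the intervals is therefore at most $CA_k$.

A fault depends on the noise of two epochs. Any interval that it can strike lies within $2W$ of an interval, or of a candidate for a seed, that was determined before these two epochs. A candidate becomes a seed with conditional probability at least $\frac12$. Independence of the noise from the past gives
$$f_{k+1}-f_k\le C\nu A_{k_f}.$$
Thus $C_1Hf_{k_f}=o(A_{k_f})$, and $N_{k_f}\ge\frac12A_{k_f}$.

Either $A_{k_f}\ge R/\theta^2$, or on average at least half of the sites are free in every block. In the second case,
$$S_{k_f}\ge c\,\frac R\theta\,\frac{\delta T}\theta\,\mu^{(1+2\delta)^{3/2}+o(1)}\ge\mu^{4\delta}R .$$
In both cases $N_{k_f}\ge c\mu^{4\delta}R$. Since $\sum_i\ell_i\le8R$, some interval is present at $a=s$ with probability at least $c\mu^{4\delta}$. By Lemma 1(b), $u_-$ is then at least $\frac12$ somewhere.

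Apply the same argument, with the opposite sign, in a neighboring disjoint interval of length $8R$. The two auxiliary solutions are independent. With probability at least $c\mu^{8\delta}$, $u$ is therefore at least $\frac12$ somewhere in one interval and at most $-\frac12$ somewhere in the other. A kink lies between these points. Summing over disjoint pairs of intervals gives
$$\rho(sg_*)\ge\mu^{1/2+9\delta}\tag{16}$$
for small $\mu$.

The bounds (14) and (16) are the main results of this Letter. Since $\delta$ is arbitrary and the change of units is logarithmic, they prove (4). ∎

*The crossover.* The theorem is consistent with (1) within the weak-noise range assumed in [3], and shows that (1) cannot be continued to $\mu\to0$ at fixed temperature. The mechanism is thermal motion of kinks after they have formed. It is unrelated to the $\mu^{1/2}$ law proposed for underdamped dynamics in [17], for which no evidence was found in [3].

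The following estimate is heuristic and is not part of the theorem. Treat the kinks as annihilating Brownian particles, with nucleation switched off at $g_*$. Their diffusivity is $D_{\rm k}=2D/(\gamma\Lambda a^{3/2})$, and the density $(8\pi\int D_{\rm k}\,dt)^{-1/2}$ becomes
$$\rho\approx\left[\frac{\gamma\mu\Lambda}{32\pi Dg_*(1-s^{-1/2})}\right]^{1/2}\propto\mu^{1/2}\Lambda^{1/6}.$$
Up to logarithms, this crosses (1) at $\gamma\mu\sim(k_B\Theta/\sqrt D)^{4/3}$. For the parameters $D=1$ and $k_B\Theta=5\times10^{-9}$ used in [3], the crossover is at $\gamma\mu\sim10^{-11}$.

We have not proved this prefactor or the power of the logarithm. The proof also relies on the comparison principle, so it does not cover the equation with inertia.

In summary, we have determined the slow-sweep exponent of the defect density for the nonlinear overdamped Ginzburg–Landau equation in one dimension. At every fixed positive temperature, and for all initial data, it is $1/2$. The upper bound comes from the annihilation of kinks after nucleation has become negligible. The lower bound comes from the survival of domains among the last to be nucleated.
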